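\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\tr}{{}^{t}}

\begin{document}

\title[The motive of a generalized Kummer variety]{An elementary computation of the Chow motive of a generalized Kummer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Xu's formula for the Chow motive of a generalized Kummer variety. It rests on the irreducibility of punctual Hilbert schemes and the positivity of proper intersection multiplicities. It uses neither the decomposition theorem nor any cohomology theory, and no intersection number has to be computed or known in advance to be nonzero. Xu's applications to Hodge cycles and to smash-nilpotent 1-cycles follow directly.
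\end{abstract}
\maketitle

\section{Introduction}

Generalized Kummer varieties form one of the two series of projective hyperk\"ahler varieties constructed by Beauville \cite{Bea83}. Their algebraic cycles are governed by those on the powers of an abelian surface, as Xu \cite{Xu15} showed by computing their Chow motives. The purpose of this paper is to prove his theorem by counting dimensions.

Fix a complex abelian surface $A$ and an integer $n\geq 2$. Inside the symmetric product $A^{(n)}$, let $K^{(n)}$ be the locus of $0$-cycles whose sum in $A$ is zero. Its preimage $K^{[n]}$ in the Hilbert scheme $A^{[n]}$ is the $n$-th \emph{generalized Kummer variety}. It is smooth, connected and projective of dimension $2n-2$ \cite{Bea83}. We write $\pi_0\colon K^{[n]}\to K^{(n)}$ for the Hilbert--Chow morphism.

We keep the notation of \cite{Xu15}. Thus $P(n)$ is the set of partitions $\lambda=(\lambda_1,\dots,\lambda_{\ell_\lambda})$ of $n$, and $e(\lambda)$ is the greatest common divisor of the parts of $\lambda$. For a torsion point $\tau\in A[e(\lambda)]$, put
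$$
K^\lambda_\tau=\Big\{(v_1,\dots,v_{\ell_\lambda})\in A^{\ell_\lambda}\ \Big|\ \sum_i\frac{\lambda_i}{e(\lambda)}v_i=\tau\Big\}.
$$
The group $\mathfrak S_\lambda$ of permutations $g$ with $\lambda_{g(i)}=\lambda_i$ for all $i$ acts on $A^{\ell_\lambda}$ and on $K^\lambda_\tau$. The quotients are denoted by $A^{(\lambda)}$ and $K^{(\lambda)}_\tau$. Finally, $\LL$ is the Lefschetz motive.

\begin{theorem}[{\cite[Theorem 1.1]{Xu15}}]\label{main}
The incidence correspondences define a canonical isomorphism of Chow motives
$$
h(K^{[n]})\cong\bigoplus_{\lambda\in P(n)}\ \bigoplus_{\tau\in A[e(\lambda)]}h(K^{(\lambda)}_\tau)\otimes\LL^{n-\ell_\lambda}.
$$
\end{theorem}

The earlier proofs have two substantial steps. First, an intersection number attached to each stratum of $K^{(n)}$ is shown to be nonzero, so that one can divide by it to form a projector. Second, these projectors are shown to add up to the diagonal. Xu obtains both steps from the decomposition theorem \cite{BBD82}, the second through Corti and Hanamura's comparison of correspondences with morphisms of constructible complexes \cite{CH00}. Theorem \ref{main} can also be deduced from the earlier theorem of de Cataldo and Migliorini on semismall maps \cite{dCM04}, which has the same two inputs. For the Hilbert scheme of a surface, de Cataldo and Migliorini \cite{dCM02} gave a proof without sheaves. There the first step is the computation of the intersection number by Ellingsrud and Str{\o}mme \cite{ES98}. For the second, they expand the projectors in the components of the fibre product of the Hilbert--Chow morphism with itself, and study the refined action of these cycles on the fibres.

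Our observation is that the diagonal can be decomposed before any projector is available. Let $\Theta_a$ be the incidence correspondence for $a=(\lambda,\tau)$. The matrix expressing the cycles $\Theta_a\circ\tr\Theta_a$ in the components of $K^{[n]}\times_{K^{(n)}}K^{[n]}$ is triangular. Its diagonal entries come from \emph{proper} intersections, so they are positive. Since $\Delta_{K^{[n]}}$ is one of the components, we get
$$
\Delta_{K^{[n]}}=\sum_a c_a\,\Theta_a\circ\tr\Theta_a
$$
for some rational numbers $c_a$. Composing this identity with $\Theta_a$ forces the intersection numbers to be nonzero and finishes the proof. In this way the first step disappears and the second becomes linear algebra.

The closest earlier argument is that of \cite{dCM02}. The incidence correspondences, the dimension count proving their orthogonality, and the expansion in the components of the fibre product all appear there for Hilbert schemes. The stratification of $K^{(n)}$ is the one in \cite{Xu15}. What we add is the inversion of the triangular expansion and the deduction of the nonvanishing from it. Apart from the smoothness of $K^{[n]}$, the proof quotes only Brian\c con's irreducibility theorem, which the proofs above also use, and textbook intersection theory.

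For completeness we also derive the three consequences given in \cite{Xu15}. The first lifts a formula of G\"ottsche and Soergel \cite{GS93} for Hodge structures.

\begin{corollary}\label{cor}
The motive of $A\times K^{[n]}$ decomposes canonically as
$$
h(A\times K^{[n]})\cong\bigoplus_{\lambda\in P(n)}\ \bigoplus_{\tau\in A[e(\lambda)]}h(A^{(\lambda)})\otimes\LL^{n-\ell_\lambda}.
$$
\end{corollary}

The other two concern a product $M=K_1^{[n_1]}\times\dots\times K_r^{[n_r]}$ of generalized Kummer varieties of arbitrary complex abelian surfaces $A_1,\dots,A_r$.

\begin{theorem}\label{hodge}
Every rational Hodge class on $M$ is algebraic.
\end{theorem}

\begin{theorem}\label{smash}
Every numerically trivial $1$-cycle on $M$ is smash-nilpotent.
\end{theorem}

\emph{Convention}: The ground field is $\mathbb C$, and cycles and motives have rational coefficients. Subvarieties are closed and irreducible. Fibres and fibre products carry their reduced structure. A subvariety and its cycle class are denoted by the same letter. If a finite group $G$ acts on a smooth projective variety $V$, then $h(V/G)$ is, as usual, the summand of $h(V)$ cut out by the projector $\frac1{|G|}\sum_{g\in G}\Gamma_g$, where $\Gamma_g$ is the graph of $g$; see for instance \cite[\S2]{FTV19}. All our intersections therefore take place on smooth projective varieties.

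\section{The Chow motive of $K^{[n]}$}

This section contains the whole proof of Theorem \ref{main}. We write $X=K^{[n]}$ and $Y=K^{(n)}$. The letters $a,b$ range over the pairs $(\lambda,\tau)$ with $\lambda\in P(n)$ and $\tau\in A[e(\lambda)]$.

\subsection{The strata and their incidence varieties}

For $a=(\lambda,\tau)$, set
$$
\ell_a=\ell_\lambda,\qquad V_a=K^\lambda_\tau,\qquad G_a=\mathfrak S_\lambda,\qquad p_a=\frac1{|G_a|}\sum_{g\in G_a}\Gamma_g .
$$
The morphism $\nu_a\colon V_a\to Y$ sending $v$ to the $0$-cycle $\sum\lambda_i[v_i]$ is finite and $G_a$-invariant. Let $V_a^\circ\subset V_a$ be the open set where the $v_i$ are pairwise distinct, and let $Y_a=\nu_a(V_a^\circ)$.

\begin{lemma}\label{strata}
{\rm(i)} The variety $V_a$ is isomorphic to $A^{\ell_a-1}$, and $V_a^\circ$ is dense in it.

{\rm(ii)} The sets $Y_a$ partition $Y$, and the fibres of $V_a^\circ\to Y_a$ are the $G_a$-orbits.

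{\rm(iii)} The set $\nu_a(V_a\setminus V_a^\circ)$ lies in the union of the $Y_b$ with $\ell_b<\ell_a$.
\end{lemma}

\begin{proof}
(i) The integers $\mu_i=\lambda_i/e(\lambda)$ have greatest common divisor $1$, so they form the first row of a matrix in $\mathrm{GL}_{\ell_a}(\mathbb Z)$. This matrix is an automorphism of $A^{\ell_a}$ carrying $V_a$ onto $\{\tau\}\times A^{\ell_a-1}$. For $i\neq j$ and $t\in A$, replacing $(v_i,v_j)$ by $(v_i+\mu_jt,\,v_j-\mu_it)$ preserves $V_a$ and changes $v_i-v_j$ by $(\mu_i+\mu_j)t$. Hence $v_i=v_j$ defines a proper closed subset of $V_a$.

(ii) A point of $A^{(n)}$ can be written as $\sum\lambda_i[v_i]$ with distinct $v_i$. Here $\lambda$ is unique and $v$ is unique up to $\mathfrak S_\lambda$, so $\tau=\sum\mu_iv_i$ is well defined. The point lies in $Y$ exactly when $e(\lambda)\tau=0$.

(iii) If two coordinates of $v$ agree, the support of $\nu_a(v)$ has fewer than $\ell_a$ points.
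\end{proof}

The fibres of $\pi_0$ are fibres of $A^{[n]}\to A^{(n)}$. All we need to know about them is the following classical theorem; see also \cite[Theorem 1]{EL99}.

\begin{theorem}[Brian\c con \cite{Bri77}]\label{briancon}
Let $S$ be a smooth projective surface. The fibre of $S^{[n]}\to S^{(n)}$ over a $0$-cycle whose support has $\ell$ points is irreducible of dimension $n-\ell$.
\end{theorem}

Recall that if $E\to B$ is proper, $B$ is irreducible, and all fibres are irreducible of the same dimension $k$, then $E$ is irreducible of dimension $\dim B+k$. Indeed, for each component of $E$, the locus in $B$ over which that component has a $k$-dimensional fibre is closed. These loci cover $B$, so one of them equals $B$, and the corresponding component contains every fibre.

Applying this with $B=V_a^\circ$, which has dimension $2\ell_a-2$, we see that
$$
\Theta_a^\circ=V_a^\circ\times_YX\qquad\text{and}\qquad T_a^\circ=X\times_YV_a^\circ\times_YX
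$$
are irreducible, of dimensions $n+\ell_a-2$ and $2n-2$ respectively.

The \emph{incidence correspondence} $\Theta_a$ is the closure of $\Theta_a^\circ$ in $V_a\times X$. It lies in $V_a\times_YX$, and its part over $V_a^\circ$ is $\Theta_a^\circ$. It is $G_a$-invariant, so
\begin{equation}\label{inv}
\Theta_a\circ p_a=\Theta_a,\qquad p_a\circ\tr\Theta_a=\tr\Theta_a .
\end{equation}
The projection $T_a^\circ\to X\times X$ has finite fibres. The closure of its image,
$$
W_a=\overline{\{(x,x')\in X\times X\mid\pi_0(x)=\pi_0(x')\in Y_a\}},
$$
is therefore a subvariety of dimension $2n-2$. By Lemma \ref{strata}(ii), we have $X\times_YX=\bigcup_aW_a$.

\subsection{Calculations with correspondences}

We use two standard properties of the intersection product \cite[\S8.1 and Proposition 8.2(a)]{Ful98}. Let $U_1,U_2,U_3$ be smooth connected projective varieties, and let $C\subset U_1\times U_2$ and $D\subset U_2\times U_3$ be subvarieties. Put
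$$
T=(C\times U_3)\cap(U_1\times D),\qquad k=\dim C+\dim D-\dim U_2 .
$$
\begin{itemize}
\item[(a)] The class $D\circ C$ is the push-forward to $U_1\times U_3$ of a $k$-cycle supported on $T$, namely any cycle representing the refined intersection product.
\item[(b)] Each $k$-dimensional irreducible component of $T$ has a positive coefficient in this cycle, even if other components of $T$ have larger dimension.
\end{itemize}

\begin{lemma}\label{orth}
If $a\neq b$, then $\tr\Theta_b\circ\Theta_a=0$. Moreover $\tr\Theta_a\circ\Theta_a=m_ap_a$ for some $m_a\in\Q$.
\end{lemma}

At this point we do not claim that $m_a\neq0$.

\begin{proof}
We argue as in \cite[\S5.1]{dCM02}. By (a), the class $\tr\Theta_b\circ\Theta_a$ is a linear combination of subvarieties $Z\subset V_a\times_YV_b$ of dimension
$$
\ell_a+\ell_b-2=\tfrac12(\dim V_a+\dim V_b).
$$
Such a $Z$ is finite over both $V_a$ and $V_b$. So all three have the same dimension, and $Z$ surjects onto both. A general point $(v,w)$ of $Z$ then lies in $V_a^\circ\times V_b^\circ$, and Lemma \ref{strata}(ii) gives $a=b$ and $w\in G_av$. Thus there is no such $Z$ when $a\neq b$, and $Z$ is one of the graphs $\Gamma_g$ when $a=b$. Write $\tr\Theta_a\circ\Theta_a=\sum_g u_g\Gamma_g$ and compose on the right with $p_a$. By \eqref{inv} the left side does not change, while the right side becomes $(\sum_g u_g)p_a$.
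\end{proof}

\begin{lemma}\label{diag}
There are rational numbers $c_a$ such that
\begin{equation}\label{delta}
\Delta_X=\sum_a c_a\,\Theta_a\circ\tr\Theta_a\qquad\text{in }\CH_{2n-2}(X\times X).
\end{equation}
\end{lemma}

\begin{proof}
By (a), the class $\Theta_a\circ\tr\Theta_a$ is the push-forward of a cycle of dimension $2(n+\ell_a-2)-(2\ell_a-2)=2n-2$ on
$$
T=\{(x,v,x')\in X\times V_a\times X\mid (v,x)\in\Theta_a,\ (v,x')\in\Theta_a\}.
$$
The open subset of $T$ over $V_a^\circ$ is $T_a^\circ$, which is irreducible of dimension $2n-2$. Its closure is therefore a component of $T$ of that dimension. It has a positive coefficient by (b), and it pushes forward to a positive multiple of $W_a$.

Any other subvariety of $T$ of dimension $2n-2$ lies over $V_a\setminus V_a^\circ$. By Lemma \ref{strata}(iii), its image in $X\times X$ is contained in some $W_b$ with $\ell_b<\ell_a$. Since $\dim W_b=2n-2$, its push-forward is a multiple of $W_b$, possibly zero. Hence
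$$
\Theta_a\circ\tr\Theta_a=s_aW_a+\sum_{b:\ \ell_b<\ell_a}s_{ab}W_b\qquad\text{with }s_a>0 .
$$
By induction on $\ell_a$, every $W_a$ is a rational linear combination of the classes $\Theta_b\circ\tr\Theta_b$. The diagonal is a subvariety of $X\times_YX=\bigcup_aW_a$ of dimension $2n-2$, so it is one of the $W_a$.
\end{proof}

We can now prove Theorem \ref{main} in the following precise form. Recall that $(V_a,p_a)=h(K^{(\lambda)}_\tau)$ for $a=(\lambda,\tau)$.

\begin{theorem}\label{precise}
The numbers $m_a$ are nonzero, and
$$
\Phi=(\Theta_a)_a\colon\ \bigoplus_a\,(V_a,p_a)\otimes\LL^{n-\ell_a}\longrightarrow h(X)
$$
is an isomorphism with inverse $(m_a^{-1}\,\tr\Theta_a)_a$.
\end{theorem}

\begin{proof}
We have $\dim\Theta_a=\dim X-(n-\ell_a)=\dim V_a+(n-\ell_a)$. Together with \eqref{inv}, this says that $\Phi$ is a morphism between the stated motives and that $\Psi=(c_a\,\tr\Theta_a)_a$ is a morphism in the opposite direction. Lemma \ref{diag} says that $\Phi\circ\Psi$ is the identity.

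Compose \eqref{delta} on the right with $\Theta_a$. By Lemma \ref{orth} and \eqref{inv},
$$
\Theta_a=\sum_bc_b\,\Theta_b\circ\tr\Theta_b\circ\Theta_a=c_am_a\,\Theta_a .
$$
The class $\Theta_a$ is nonzero, since a subvariety of a projective variety has positive degree. So $c_am_a=1$. By Lemma \ref{orth} again, $\Psi\circ\Phi$ is the diagonal matrix with entries $c_am_ap_a=p_a$, which is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
As in \cite{Xu15}, consider the $G_a$-equivariant morphism
$$
\phi\colon A\times V_a\to A^{\ell_a},\qquad(t,v)\mapsto(v_1+t,\dots,v_{\ell_a}+t).
$$
Its fibre over $w$ is identified with the set of $t\in A$ such that $\frac n{e(\lambda)}t=\sum_i\frac{\lambda_i}{e(\lambda)}w_i-\tau$, which is finite and nonempty. So $\phi$ is an isogeny for suitable origins, and there is an isogeny $\psi$ such that $\phi\psi$ and $\psi\phi$ are multiplication by an integer $N>0$. The motive of an abelian variety is a direct sum of motives $h^i$ on which $[N]^*$ acts as $N^i$ \cite[Theorem 3.1]{DM91}. Hence $\phi^*$ is an isomorphism. Taking $G_a$-invariants gives $h(A^{(\lambda)})\cong h(A)\otimes h(K^{(\lambda)}_\tau)$. Now tensor Theorem \ref{main} with $h(A)$.
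\end{proof}

\begin{remark}
(i) The isomorphism $\Phi$ involves no choices, and it is the one in \cite{Xu15}, which is defined by the fibre products $V_a\times_YX$. Indeed, the part of $V_a\times_YX$ over $Y_b$ has dimension at most $n+\ell_b-2$, so $\Theta_a$ is its only component of maximal dimension.

(ii) We recover the nonvanishing with which \cite{Xu15} starts. Let $v\in V_a$ be general and let $F=\pi_0^{-1}(\nu_a(v))$. Then $\Theta_{a*}[v]=F$, and $\Theta_a$ has degree $|G_a|$ over its image $\overline{\pi_0^{-1}(Y_a)}$ in $X$. Applying Lemma \ref{orth} to $[v]$ and taking degrees gives
$$
m_a=|G_a|\,\deg\Big(F\cdot\overline{\pi_0^{-1}(Y_a)}\Big),
$$
so this intersection number is nonzero. The argument does not give its value, which Theorem \ref{main} does not require.
\end{remark}

\begin{remark}
The proof is valid over any algebraically closed field of characteristic zero. It also applies to $S^{[n]}\to S^{(n)}$ for a smooth connected projective surface $S$. One takes $V_\lambda=S^{\ell_\lambda}$, and the dimensions of $X$, $V_\lambda$, $\Theta_\lambda$ and $W_\lambda$ all increase by $2$. This gives the formula $h(S^{[n]})\cong\bigoplus_\lambda h(S^{(\lambda)})\otimes\LL^{n-\ell_\lambda}$ of \cite{dCM02} without the computation in \cite{ES98}.
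\end{remark}

\section{The two applications}

Both applications are due to Xu, and we use the same results on abelian varieties as he does. From Section 2 they need only Lemmas \ref{strata}(i) and \ref{diag}. Taking the product of the identities \eqref{delta} for the factors of $M$, we obtain a finite sum
\begin{equation}\label{prod}
z=\sum_jc_j\,\Theta_{j*}(\tr\Theta_{j*}z)
\end{equation}
for every Chow class or cohomology class $z$ on $M$. Here $c_j\in\Q$, and $\Theta_j$ is a subvariety of $B_j\times M$, where $B_j$ is isomorphic to a product of powers of $A_1,\dots,A_r$. On a single factor, $\tr\Theta_{a*}$ lowers the dimension of a cycle by $n-\ell_a\geq0$. So $\tr\Theta_{j*}$ never raises dimension.

\subsection{Hodge classes}

Ram\'on Mar\'i \cite{RM08} proved the Hodge conjecture for all products of complex abelian surfaces.

\begin{proof}[Proof of Theorem \ref{hodge}]
If $z$ is a Hodge class on $M$, then $\tr\Theta_{j*}z$ is a Hodge class on $B_j$, hence algebraic. By \eqref{prod}, $z$ is algebraic.
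\end{proof}

\subsection{Smash-nilpotence of 1-cycles}

A cycle class is \emph{smash-nilpotent} if one of its powers under the exterior product is zero. Such classes form a subspace of the Chow group and are preserved by correspondences. Algebraically trivial cycles are smash-nilpotent \cite{Voe95,Voi96}. By Sebastian's theorem \cite{Seb13}, so are numerically trivial $1$-cycles on a smooth projective variety dominated by a product of curves, in particular on an abelian variety.

\begin{proof}[Proof of Theorem \ref{smash}]
If $z$ is a numerically trivial $1$-cycle on $M$, then $\tr\Theta_{j*}z$ is a numerically trivial cycle of dimension at most $1$ on $B_j$. In dimension $0$ it is algebraically trivial, and in dimension $1$ Sebastian's theorem applies. So each $\tr\Theta_{j*}z$ is smash-nilpotent, and by \eqref{prod} so is $z$.
\end{proof}

\end{document}
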